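\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Reflection of matter waves by an irregularly moving wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection of a matter wave by an impenetrable wall in irregular
motion is studied. The unitary evolution and the scattering operator
are constructed for walls that need not have a velocity at any instant:
H\"older continuity with exponent $1/2$ and a small constant is enough.
The Doppler law of uniform motion, including forward propagation of the
reflected wave, survives such motion up to an error that we bound. The
exponent $1/2$ cannot be lowered. A wall advancing along
$x^2=\kappa(\hbar/m)|t|\ln\ln(1/|t|)$ reflects every wave completely if
$\kappa<2/\pi$, but if $\kappa>2/\pi$ there is a wave that it never
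gives back.
\end{abstract}
\maketitle

Moving mirrors serve to slow and to modulate beams of neutrons and
atoms, and they pose one of the basic problems of time-dependent quantum
mechanics. For a wall of constant velocity $v$, Luan and Kao \cite{LK}
obtained the amplitude and wave number of the reflected wave,
\begin{equation}
r=-1,\qquad k'=2v-k \label{uniform}
\end{equation}
(we set $\hbar=m=1$), and pointed out that this wave moves forward when
$v$ exceeds the incident phase velocity $k/2$. The transients were
analyzed in Ref.~\cite{CMK}, and other solvable motions follow from
scale transformations \cite{BK}. General motions have been treated by
fixing the boundary \cite{Karner,DJ}, by Volterra equations
\cite{FP,FPX}, and by energy estimates in expanding domains \cite{BPS}.
These methods need the wall to have a velocity, or at least a one-sided
bound on it. Rougher paths have been studied for moving potentials
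\cite{BS} and for the heat equation \cite{LM}, and a sudden jump of a
hard wall is known to destroy probability \cite{CBH}. A Schr\"odinger
analogue of Petrovskii's criterion \cite{Pet} has been sought for
domains that shrink to a point \cite{GK}. To our knowledge, however, it
has remained open how irregular a continuous motion may be before
reflection ceases to be total. In this report we find the critical
H\"older exponent, extend Eq.~(\ref{uniform}) to walls of critical
roughness, and determine the exact constant at which total reflection
breaks down. The results are labeled (A)--(D) below.

Let the wall be at $x=\ell(t)$. The wave function obeys
$i\psi_t=H_0\psi$, $H_0=p^2/2$, off the wall and vanishes on it. The
particle is on the left, but for the moment we allow waves on both
sides. If $\ell$ is smooth, straightening the wall in the standard way
\cite{DJ} gives a unitary propagator $U(t_2,t_1)$. Smooth data with
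compact support off the wall then stay smooth up to the wall and decay
rapidly. We derive identities for such solutions and extend them by
density. On the whole line they satisfy
\begin{equation}
i\psi_t=H_0\psi+g(t)\,\delta(x-\ell(t)), \label{source}
\end{equation}
where $2g$ is the jump of $\psi_x$ at the wall. Define
\begin{align}
\widehat{Tg}(k)&=\frac1{\sqrt{2\pi}}\int
 e^{ik^2t/2-ik\ell(t)}g(t)\,dt,\nonumber\\
Kg(t)&=\int_{-\infty}^t
 \frac{e^{i[\ell(t)-\ell(t')]^2/2(t-t')}}{\sqrt{2\pi i(t-t')}}\,
 g(t')\,dt'. \label{TK}
\end{align}
The function $T^*f$ is the free wave $e^{-itH_0}f$ evaluated at the
wall, and the Fresnel integral gives
\begin{equation}
T^*T=K+K^*. \label{optical}
\end{equation}
Put $f(t)=e^{itH_0}\psi(t)$, and let $1_I$ be the indicator of
$I=[t_1,t_2]$. Duhamel's formula and the boundary condition become
\begin{align}
f(t_2)&=f(t_1)-iT1_Ig,\label{duhamel}\\
1_IK1_Ig&=-i1_IT^*f(t_1).\label{volterra}
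\end{align}

No derivative of $\ell$ appears here, so we may try to solve these
equations for a rough wall. Write
\[
[\ell]_J=\sup_{t\ne t'\in J}\frac{|\ell(t)-\ell(t')|}{|t-t'|^{1/2}},
\qquad [\ell]=[\ell]_\R .
\]
We work in $X=\dot H^{-1/4}(\R)$ and its dual $X^*=\dot H^{1/4}(\R)$,
with squared norms $\int|\omega|^{\mp1/2}|\hat g(\omega)|^2d\omega$.
Multiplication by $1_I$ is bounded on both, uniformly in $I$
\cite{Str}. By density of test functions it depends strongly
continuously on the endpoints, finite or infinite. For a wall at rest
$K$ is Abel's operator $K_0$, a Fourier multiplier of modulus
$|2\omega|^{-1/2}$ and hence an isomorphism from $X$ to $X^*$. We claim
that
\begin{equation}
\|K-K_0\|_{X\to X^*}\le C\epsilon^2
\quad\text{if }[\ell]\le\epsilon\le1. \label{small}
\end{equation}

To see this, take $\chi\in C_c^\infty(\frac12,2)$ with
$\sum_\lambda\chi(z/\lambda)=1$ for $z>0$, where $\lambda$ runs over the
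integer powers of 2. Then $K-K_0=\sum_\lambda R_\lambda$, with kernels
\begin{align*}
R_\lambda(t,t')&=\lambda^{-1/2}G\Big(\frac{t-t'}{\lambda},
 \frac{\ell(t)-\ell(t')}{\epsilon\sqrt\lambda}\Big),\\
G(z,d)&=(2\pi iz)^{-1/2}\chi(z)\big(e^{i\epsilon^2d^2/2z}-1\big).
\end{align*}
Only bounded $z$ and $d$ occur, and there $G$ and its first two
derivatives are $O(\epsilon^2)$. Shifting $t$ by $h$, $|h|\le\lambda$,
displaces $(z,d)$ by a vector of size $O(\sqrt{|h|/\lambda})$ that does
not depend on $t'$. The same is true with $t$ and $t'$ exchanged. Let
$\Delta_h$ be the shift by $h$ minus the identity. The mean value
theorem and Schur's test give the $L^2$ operator bound
\begin{equation}
\|\Delta_hR_\lambda\Delta_{h'}\|\le
C\epsilon^2\lambda^{1/2}\,\theta(h/\lambda)\,\theta(h'/\lambda),
\label{diff}
\end{equation}
where $\theta(z)=\min(1,|z|^{1/2})$. For a shift longer than $\lambda$
one simply uses $\|\Delta_h\|\le2$. Now let $P_\mu$ be
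Littlewood--Paley multipliers at frequencies $|\omega|\sim1/\mu$, with
$\mu$ dyadic and $\sum P_\mu^2=1$. Each $P_\mu$ is an average of the
$\Delta_h$ against a Schwartz function of width $\mu$. So
(\ref{diff}) also holds for $P_\mu R_\lambda P_{\mu'}$, with $\mu,\mu'$
in place of $h,h'$. Summing over $\lambda$, we have for $\mu\le\mu'$
\[
\frac{\|P_\mu(K-K_0)P_{\mu'}\|}{(\mu\mu')^{1/4}}\le
C\epsilon^2\Big(\frac{\mu}{\mu'}\Big)^{1/4}
\Big(1+\ln\frac{\mu'}{\mu}\Big),
\]
and symmetrically for $\mu\ge\mu'$. This matrix is bounded on
square-summable sequences, which proves (\ref{small}).

Fix an absolute constant $\epsilon_0\le1$ so small that
$[\ell]\le\epsilon_0$ implies $\|K_0^{-1}(K-K_0)\|\le\frac12$. Then
$K^{-1}$ is given by a Neumann series, and $T:X\to L^2$ is bounded by
(\ref{optical}). The operators $K$ and $K_0^{-1}$ are causal, the latter
being a half derivative, so $K^{-1}$ is causal too. Consequently
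$B=1_IK^{-1}1_I$ inverts $K_I=1_IK1_I$ on functions supported in $I$.
Equations (\ref{duhamel}) and (\ref{volterra}) now give
\begin{equation}
U(t_2,t_1)=e^{-it_2H_0}S_Ie^{it_1H_0},\quad S_I=1-TBT^*. \label{U}
\end{equation}
We take this as the definition of $U$ for a rough wall. As in Kato's
theory of smooth perturbations \cite{Kato}, unitarity is a matter of
algebra. By (\ref{optical}),
\[
B^*T^*TB=B^*(K_I+K_I^*)B=B+B^*,
\]
so $S_I^*S_I=1$, and in the same way $S_IS_I^*=1$.

This definition agrees with the result of smoothing the wall. Let $I$ be
bounded, and let $\ell_n\to\ell$ uniformly with
$[\ell_n]\le\epsilon_0$. A subscript $n$ marks the corresponding
operators. For Schwartz $f$, the functions $T_n^*f$ converge pointwise
and are bounded in $C^{1/2}(I)$. For $g\in C_c^\infty$, the functions
$K_ng$ converge pointwise and are bounded in $C^{1/3}(I)$. Indeed,
shifting both $t$ and $t'$ by $h$ changes the phase in (\ref{TK}) by at
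most $C|h/(t-t')|^{1/3}$. These H\"older spaces embed compactly in
$H^{1/4}(I)$. With the uniform operator bounds, it follows that
$1_IT_n^*\to1_IT^*$ and $K_{n,I}\to K_I$ strongly. Hence
$B_n-B=B_n(K_I-K_{n,I})B\to0$ strongly, and $S_{n,I}\to S_I$ weakly.
Since all these operators $S$ are unitary, the convergence is strong.

Call a wall \emph{admissible} if every instant has a neighborhood $J$
with $[\ell]_J<\epsilon_0$. The operator $S_I$ depends only on $\ell$
restricted to $I$, and continuing $\ell$ by constants outside $I$ does
not increase its seminorm. We may therefore compose the operators
(\ref{U}) over short intervals, and we arrive at the first result.

(A) \emph{For every admissible wall, the propagators of the mollified
walls converge strongly to a unitary propagator, given locally by
(\ref{U}). It maps the states on the left of $\ell(t_1)$ onto the states
on the left of $\ell(t_2)$.}

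The last assertion is inherited from the smooth walls. Every path that
is H\"older continuous with exponent above $1/2$ is admissible, including
nowhere differentiable ones. So is every path of finite action, since
$[\ell]_J^2\le\int_J\dot\ell^{\,2}dt$.

We can now ask what becomes of Eq.~(\ref{uniform}). Let
\[
\ell(t)=vt+\xi(t),\qquad |\xi|\le a,\qquad [\xi]\le\epsilon<\epsilon_0 .
\]
The Galilean transformation
$\psi=e^{i(vx-v^2t/2)}\bar\psi(x-vt,t)$ shifts all wave numbers by $v$
and reduces the problem to $v=0$. Then $S_I$ converges strongly, as
$I\to\R$, to the unitary scattering operator
\begin{equation}
S=1-TK^{-1}T^*. \label{S}
\end{equation}
The projection $e^{itH_0}1_{\{x<\ell(t)\}}e^{-itH_0}$ tends strongly to
$1_{\{\mp p>0\}}$ as $t\to\pm\infty$. By (A), therefore, $S$
interchanges positive and negative momenta. For $\xi=0$ the method of
images gives $\widehat{S_0f}(k)=-\hat f(-k)$.

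Take a normalized incident packet with $\hat f$ supported in $0<k\le q$,
and form the odd function $F=f+S_0f$. In
$SF-F=(Sf-S_0f)+(SS_0f-f)$ the two terms have momenta of opposite signs.
Thus
\[
\|Sf-S_0f\|\le\|SF-F\|\le C\|T^*F\|_{X^*}.
\]
The free wave $e^{-itH_0}F$ is odd and entire in $x$, so
\[
T^*F=\sum_{n\ \rm odd}\frac{\xi^nb_n}{n!},\qquad
b_n(t)=\partial_x^ne^{-itH_0}F\big|_{x=0}.
\]
Plancherel's theorem in the variable $k^2/2$ gives
$\|b_n\|_{L^2}^2\le Cq^{2n-1}$ and $\|b_n\|_{X^*}^2\le Cq^{2n}$. The
squared norm of $b$ in $X^*$ is a constant times
$\int\|\Delta_hb\|_{L^2}^2|h|^{-3/2}dh$, and we have
$|\Delta_h\xi^n|\le na^{n-1}\min(2a,\epsilon|h|^{1/2})$. Therefore
\[
\|\xi^nb_n\|_{X^*}^2\le C(qa)^{2n}+Cn^2\epsilon\,(qa)^{2n-1}.
\]
We sum the series when $qa\le1$; for $qa>1$ the bound below is trivial.
Back in the laboratory frame the outcome is the following.

(B) \emph{A normalized incident packet with wave numbers in
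$v<k\le v+q$ is totally reflected, and}
\begin{equation}
\int\big|\widehat{Sf}(k')+\hat f(2v-k')\big|^2dk'
\le C\big(\epsilon\,qa+q^2a^2\big), \label{doppler}
\end{equation}
\emph{where $C$ is an absolute constant.}

For $a=0$ this is Eq.~(\ref{uniform}). If $v>k/2$ throughout the packet,
the right side of (\ref{doppler}) bounds the probability that the
particle is turned back. If $v<k/2$ throughout, it bounds the
probability that the particle goes on forward. There is no such
stability in classical mechanics, where a collision adds $2\dot\xi$ to
the outgoing velocity. For $\xi=a\sin(\epsilon^2t/2a^2)$ the peak value
of $\dot\xi$ diverges as $a\to0$, while the error in (\ref{doppler})
tends to zero.

Something can also be said when the motion is far from uniform. From now
on $\psi$ is normalized and vanishes on the right of the wall. For a
smooth wall, integration by parts gives the familiar force, work and
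virial identities (cf.\ Ref.~\cite{DM}),
\begin{gather}
\frac{d\langle p\rangle}{dt}=-2|g|^2,\qquad
\frac{d\langle p^2\rangle}{dt}=-4\dot\ell\,|g|^2,\nonumber\\
\frac{dD}{dt}=\langle p^2\rangle-2\ell|g|^2,\qquad
D=\re\langle xp\rangle . \label{ehrenfest}
\end{gather}
So $\|(p-v)\psi\|^2$ changes at the rate $-4(\dot\ell-v)|g|^2$.
Mollification preserves the monotonicity of $\ell(t)-vt$. We shift the
mollified walls to have the correct initial position, and use (A) and
lower semicontinuity of the norm to obtain the next statement.

(C) \emph{If $\ell$ is admissible and $\ell(t)-vt$ is nondecreasing,
then $\|(p-v)\psi(t)\|$ is nonincreasing.}

For $v>0$ and a packet sharply peaked at $k>v$, this gives at all later
times
\begin{equation}
\langle p\rangle\ge2v-k,\qquad {\rm Prob}(p\le0)\le(k/v-1)^2,
\end{equation}
in the limit of vanishing spread. A wall that always recedes at a speed
of at least $v>k/2$ thus leaves the mean momentum positive, whatever its
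acceleration. Uniform motion attains the first bound.

One might suspect that the exponent $1/2$ merely reflects our method,
and that a continuously moving impenetrable wall always conserves
probability. It does not. For small $t<0$, let the wall advance on the
particle according to
\begin{equation}
\ell(t)=\sqrt{|t|\Lambda},\quad \Lambda=\kappa\ln\tau,\quad
\tau=\ln\frac1{|t|}. \label{lil}
\end{equation}
This path is smooth for $t<0$ and is H\"older continuous up to $t=0$
with every exponent below $1/2$. For a test function $\phi$ supported in
$x<0$, the overlap $\langle\phi,\psi(t)\rangle$ has a bounded derivative.
Hence $\psi(t)$ always has a weak limit $\psi(0)$ as $t\to0$.

(D) \emph{If $0<\kappa<2/\pi$, every solution converges in norm to
$\psi(0)$, and no probability is lost. If $\kappa>2/\pi$, there is a
normalized solution with $|\psi|^2\to\delta(x)$ and $\psi(0)=0$.}

In the second case every state not orthogonal to this solution loses
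probability, so (A) fails for every H\"older exponent below $1/2$. For
the diffusion equation $\psi_t=\psi_{xx}/2$, the corresponding threshold
in Petrovskii's criterion is $\kappa=2$, the constant of the law of the
iterated logarithm. The quantum constant is smaller by a factor of $\pi$.

The origin of (D) becomes visible in a contracting frame \cite{BK}. Set
\[
\psi=\ell^{-1/2}e^{i\dot\ell x^2/2\ell}\,u(y,s),\quad
y=-\frac x\ell,\quad ds=\frac{dt}{\ell^2}=\frac{d\tau}{\Lambda}.
\]
With primes for $y$ derivatives, $u$ satisfies
\begin{equation}
iu_s=-\tfrac12u''-\tfrac12\Omega^2y^2u\quad(y>-1),\quad u(-1)=0,
\label{inverted}
\end{equation}
where
\begin{align*}
\beta&=-\ell\dot\ell=\tfrac12(\Lambda-\kappa/\tau),\qquad\beta_s>0,\\
\Omega^2&=-\ell^3\ddot\ell=\beta^2+\beta_s
=\frac{\Lambda^2}4+\frac{\kappa^2+2\kappa\Lambda}{4\tau^2}.
\end{align*}
The operator $\ell p$ becomes $i\partial_y+\beta y$. The particle is
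held against the wall by a parabolic barrier. Its WKB transmission
factor is $e^{-\pi\Omega}\simeq\tau^{-\pi\kappa/2}$, which is integrable
in $\tau$ precisely when $\kappa>2/\pi$. This is only a heuristic, and
we now give the proof. Below, $\tau$ is large, and constants may depend
on $\kappa$ and on a small parameter $\eta>0$.

Both halves of (D) rest on one momentum inequality with an exponential
weight, a device known from resolvent estimates \cite{Dat}. Let
$\zeta(z)$ vanish for $z\le0$, equal $z^6$ for small $z>0$, and be
smooth for $z>0$, with $0<d\zeta/dz\le1$ there and $d\zeta/dz=1$ for
$z\ge\eta$. On $y\ge-1$ define
\[
W=\sqrt{\zeta\big(1-y^2+\eta(y+2)\big)},\qquad
\Phi(y)=\int_y^\infty W .
\]
Then $W$ is $C^2$ and vanishes for $y\ge2$. The quantity $2(WW'+y)$
equals $\eta$ on $[-1,1]$ and is a convex combination of $\eta$ and $2y$
for $y\ge1$. So it is at least $\eta$. As $\eta\to0$,
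\begin{equation}
\Phi(-1)\to\pi/2,\qquad\Phi(1-3\eta)\to0. \label{Phi}
\end{equation}
Choose a smooth $A_0>0$ with $A_0'>0$ and $A_0=y$ for $y\ge1$. Put
$A=A_0e^{-2\Omega\Phi}$ and $Q=\beta\max(y^2-4,0)$. In terms of the
density $\rho=|u|^2$ and the current $j=\im\bar uu'$, the quantity
$M=\int(Aj-Q\rho)\,dy$ obeys
\begin{align}
M_s={}&\tfrac12A|u'|^2\big|_{y=-1}
+\int\Big[A'|u'|^2+(A_s-Q')j\nonumber\\
&\quad+\big(\Omega^2yA-\tfrac14A'''-Q_s\big)\rho\Big]dy. \label{Ms}
\end{align}
For $y>2$ we have $A=y$, and the integrand is
$|u'-i\beta yu|^2+4\beta_s\rho\ge0$. On $[-1,2]$ we have $Q=0$ and
$A'=2wA$, where $w=\Omega W+w_0$ and $w_0=A_0'/2A_0>0$. There we
integrate by parts to replace $A'|u'|^2$ by
\[
A'|u'+\Omega Wu|^2+\big[(\Omega WA')'-\Omega^2W^2A'\big]\rho .
\]
Since $A'''=(2w''+12ww'+8w^3)A$, the coefficient of $A\rho$ becomes
\begin{multline*}
\Omega^2y-2ww_0^2+2\Omega(wW)'-3ww'-\tfrac12w''\\
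=\Omega^2(WW'+y)+O(\Omega).
\end{multline*}
The remaining term is
$A_sj=-2\Omega_s\Phi A\,\im[\bar u(u'+\Omega Wu)]$. It is at least
$-A'|u'+\Omega Wu|^2-CA\rho$, because $\Omega_s$ is bounded and
$w\ge w_0$. Altogether, for large $\tau$,
\begin{equation}
M_s\ge\tfrac12A|u'|^2\big|_{y=-1}+\int_{-1}^2A\rho\,dy. \label{pos}
\end{equation}

To bound $M$ itself, compare it with $D=\int(yj-\beta y^2\rho)\,dy$. The
difference is $\int_{-1}^2(A-y)j\,dy+\beta\int\min(y^2,4)\rho\,dy$, so
\[
|M-D|\le C\big(\ell\|p\psi\|+\beta\big)
\le|t|\langle p^2\rangle+C\Lambda .
\]
Moreover, by (\ref{ehrenfest}),
\[
\frac d{dt}\big(D+|t|\langle p^2\rangle\big)
=2\ell\Big(\frac{2\beta}\Lambda-1\Big)|g|^2\le0 .
\]
It follows that
$M(s)-M(s_1)\le2|t_1|\langle p^2\rangle_{t_1}+C\Lambda(s)$ for
$s\ge s_1$. Since $2\Omega=\Lambda+o(1)$, the weight $A$ is comparable
to $\tau^{-\kappa\Phi}$ on $[-1,2]$. Integrating (\ref{pos}) from any
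sufficiently late $s_1$, we obtain
\begin{multline}
\int_{s_1}^{s}\Big[\tau^{-\kappa\Phi(-1)}|u'(-1)|^2
+\int_{-1}^2\tau^{-\kappa\Phi}\rho\,dy\Big]ds\\
\le C\big(\Lambda(s)+|t_1|\langle p^2\rangle_{t_1}\big). \label{key}
\end{multline}

Suppose first that $\kappa<2/\pi$. By (\ref{Phi}) we can choose $\eta$
so that $\nu=\kappa\Phi(-1)<1$. The map $\psi(t_1)\mapsto\psi(0)$ is a
linear contraction, so it suffices to show $\|\psi(0)\|=1$ for smooth,
compactly supported data. Constants may now depend on these data. Let
$\gamma_n$ be the integral of $\ell|g|^2dt$ over $n\le\tau\le n+1$. As
$|u'(-1)|^2ds=4\ell|g|^2dt$, the inequality (\ref{key}) yields
\[
\sum_{n\le N}\gamma_n\le CN^\nu\ln N .
\]
Put $t_n=-e^{-n}$ and $\Gamma_n=\int_{t_n}^0|g|\,dt$. Two applications
of the Schwarz inequality give
\[
e^{n/2}\Gamma_n^2\le C\sum_{n'\ge0}e^{-n'/4}\gamma_{n+n'} .
\]
Averaging over $N\le n\le2N$, we find arbitrarily large $n$ with
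\begin{equation}
e^{n/2}\Gamma_n^2\le Cn^{\nu-1}\ln n. \label{good}
\end{equation}
By (\ref{duhamel}), $\hat f(k,t_n)$ differs from $\hat\psi(k,0)$ by at
most $\Gamma_n$, uniformly in $k$. Since $\ddot\ell<0$, we may apply (C)
on $[t_1,t_n]$ with $v=\dot\ell(t_n)$, which gives
\[
\|p\psi(t_n)\|\le C+2|\dot\ell(t_n)|\le Ce^{n/2}\sqrt{\ln n}.
\]
Now restrict the Fourier transforms to $|k|\le k_n=e^{n/2}\ln n$. By
Chebyshev's inequality,
\[
\|\psi(0)\|\ge\Big(1-\frac C{\ln n}\Big)^{1/2}-\sqrt{2k_n}\,\Gamma_n .
\]
The right side tends to 1 along the sequence (\ref{good}). Weak
convergence without loss of norm is strong convergence, and the first
half of (D) is proved.

Suppose next that $\kappa>2/\pi$. We build a state that stays behind the
barrier. On $(-1,1-\eta)$ let
$H=-\frac12\partial_y^2+\frac12\Omega^2(1-y^2)$, with Dirichlet
conditions, real normalized ground state $\varphi_0$, and ground energy
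$E$. In the variable $z=\Omega^{2/3}(y+1)$, the potential of
$\Omega^{-4/3}H$ is at least $\eta z/2$ and tends locally uniformly to
$z$. By the min--max principle the lowest eigenvalues of
$\Omega^{-4/3}H$ tend to those of the Airy operator, which are simple.
Thus $E\le C\Omega^{4/3}$, and the gap above $E$ exceeds 1 for large
$\tau$.

With $d(y)=(1-\eta)\int_{-1}^y\sqrt{1-z^2}\,dz$ and
$Z=e^{\Omega d}\varphi_0$, Agmon's identity \cite{Agmon} reads
\[
\int\Big\{Z'^2+\big[\Omega^2(1-y^2-d'^2)-2E\big]Z^2\Big\}dy=0 .
\]
Here $1-y^2-d'^2\ge\eta^2(1+y)$. So the square bracket exceeds 1 outside
a layer $1+y\le C\Omega^{-2/3}$, in which $\Omega d\le C$. It follows
that $\|Z\|_{H^1}\le C\Omega^{2/3}$. As $\eta\to0$, the exponent
$\kappa\,d(1-3\eta)/2$ tends to $\pi\kappa/4>1/2$. In view of
(\ref{Phi}), we can therefore fix first $\mu\in(0,\frac14)$ and then
$\eta$ so that, on $Y=[1-3\eta,1-2\eta]$,
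\begin{equation}
\|\varphi_0\|_{H^1(Y)}\le C\tau^{-1/2-2\mu},\qquad
\kappa\Phi\le\mu. \label{Y}
\end{equation}

Next we add the first adiabatic correction
$\varphi_1=i(H-E)^{-1}\partial_s\varphi_0$, which is well defined since
$\partial_s\varphi_0\perp\varphi_0$. The operator $H$ is affine in
$\Omega^2$, with a bounded coefficient. The first two $s$ derivatives of
$\Omega^2$ are $O(\Lambda^C/\tau)$ and $O(\Lambda^C/\tau^2)$. Because of
the gap, perturbation theory gives
\[
\|\varphi_1\|_{H^1}\le C\Lambda^C/\tau,\qquad
\|\partial_s\varphi_1\|\le C\Lambda^C/\tau^2 .
\]
Let $\chi$ now be a smooth cutoff that falls from 1 to 0 across $Y$, and
set
\[
\Theta=\chi\,(\varphi_0+\varphi_1)
\exp\Big[-i\!\int\big(E-\tfrac12\Omega^2\big)ds\Big].
\]
Then $\|\Theta\|\to1$, and $\Theta$ solves (\ref{inverted}) up to a
residual $r_1+r_2$. Apart from the phase,
\[
r_1=i\chi\,\partial_s\varphi_1,\quad
r_2=\chi'(\varphi_0+\varphi_1)'+\tfrac12\chi''(\varphi_0+\varphi_1).
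\]
The term $r_1$ is integrable in $s$. The term $r_2$ is supported in $Y$
and has norm at most $C\tau^{-1/2-2\mu}$, a bound that is only square
integrable. This is where (\ref{key}) is needed again.

Let $u$ be the exact solution equal to $\Theta$ at time $s_1$. Its
initial data satisfy $|t_1|\langle p^2\rangle_{t_1}\le C\Lambda^C$. On
each range $N\le\tau\le2N$ with $N\ge\tau(s_1)$, Eqs.~(\ref{key}) and
(\ref{Y}) give
\[
\int\|u\|_{L^2(Y)}^2ds\le CN^\mu(\ln N)^C,\quad
\int\|r_2\|^2ds\le CN^{-4\mu},
\]
with $C$ independent of $s_1$. Hence
$\int|\langle r_2,u\rangle|\,ds\le CN^{-\mu}$ on that range. Now
$|\partial_s\langle\Theta,u\rangle|=|\langle r_1+r_2,u\rangle|$. Summing
over dyadic ranges, we find that $\langle\Theta,u\rangle$ changes by at
most $C\tau(s_1)^{-\mu}$ during the whole subsequent evolution.
Therefore
\[
\sup_{s\ge s_1}\|u(s)-\Theta(s)\|\to0\quad\text{as }s_1\to\infty .
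\]
By unitarity for $t<0$, these solutions form a Cauchy family as
$s_1\to\infty$. Their limit is a normalized solution with
$\|u(s)-\Theta(s)\|\to0$. Since $\Theta$ is supported in
$|x|\le\ell(t)\to0$, the density of this solution tends to $\delta(x)$
and its weak limit is zero. This completes the proof of (D).

To summarize, total reflection and the Doppler law of Ref.~\cite{LK}
extend to walls that are only H\"older continuous with exponent $1/2$
and a small constant. No smaller exponent guarantees conservation of
probability. Along the paths (\ref{lil}), the transition from total
reflection to capture takes place at $\kappa=2\hbar/\pi m$ in ordinary
units. Our arguments do not decide the borderline value of $\kappa$
itself, nor whether the smallness condition in (A) can be dropped.

\end{document}
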